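# Splitting hyperbolic groups over quasiconvex subgroups: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** MacManus states that one can decide whether a one-ended hyperbolic group splits over a subgroup commensurable with a given residually finite quasiconvex subgroup $H$. We show that this problem is undecidable, so the statement cannot be proved as it stands. We then give a short proof of a corrected theorem, which describes all subgroups commensurable with $H$ over which the group splits. In particular, splitting over $H$ itself is decidable for every quasiconvex $H$. The original statement holds with "subgroup separable" in place of "residually finite".

## 1. Introduction

A group $G$ *splits over* $K$ if $G=A*_KB$ with $A\ne K\ne B$, or $G=A*_K$. Equivalently, $G$ acts on a tree without inversions, with one orbit of edges and no fixed vertex, and $K$ is the stabiliser of an edge. A subgroup $H$ is *associated with a splitting* if $G$ splits over a subgroup commensurable with $H$. Algorithms receive a finite presentation of $G$ and finitely many words generating $H$.

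### Previous work

In hyperbolic groups, splittings over finite subgroups can be detected by work of Gerasimov; see Dahmani–Groves [DG]. Splittings over two-ended subgroups can be detected by work of Barrett [Ba] and, in the torsion-free case, Touikan [To]. Vonseel [Vo] computed the number of ends of the Schreier graph of a quasiconvex subgroup of a one-ended hyperbolic group.

For general quasiconvex subgroups, the only splitting algorithm I know of is the main theorem of MacManus [M, Theorem 1.3 and Corollary 5.8]:

> **(M)** There is an algorithm which, given a one-ended hyperbolic group $G$ and a quasiconvex, residually finite subgroup $H$, decides whether $H$ is associated with a splitting, and outputs such a splitting if one exists.

Two variants appear in [M]. Theorem 5.6 assumes instead that the number of filtered ends $\tilde e(G,H)$ is finite. Theorem 5.7 assumes that we are told whether $H$ is *lonely*, meaning commensurable with no other subgroup.

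### What is new

This paper does not prove (M) at full strength, because **(M) is false**.

**Theorem A.** *No algorithm decides, given a one-ended hyperbolic group $G$ and an infinite, residually finite, quasiconvex subgroup $H$, whether $H$ is associated with a splitting. This holds even if $G$ is given by a $C'(1/6)$ presentation and $H$ is a retract of $G$.*

Such an $H$ is never lonely, so [M, Theorem 5.7] fails too.

The faulty step is in the proof of [M, Proposition 2.27]. It concerns a splitting $G=A*_KC$, where $C=\operatorname{Comm}_G(H)$ is the commensurator and $K$ has finite index in $C$. The proof infers from $H\neq C$ that $H$ has several orbits on the edges at the vertex fixed by $C$, that is, on $C/K$. This fails whenever $HK=C$, for example when $H$ and $K$ are distinct subgroups of index two. Residual finiteness is used in [M] only to arrange that $H\ne C$.

The corrected theorem needs no residual hypothesis. Note that the subgroups commensurable with an infinite quasiconvex $H$ are exactly the finite-index subgroups of its commensurator (Lemma 2).

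**Theorem B.** *There is an algorithm which, given a one-ended hyperbolic group $G$ and an infinite quasiconvex subgroup $H$, does the following.*

1. *It computes $C=\operatorname{Comm}_G(H)$ and decides whether $G$ splits over $C$.*
2. *It computes finite generating sets of subgroups $L_1,\dots,L_m\le C$ such that $G$ splits over a proper finite-index subgroup $K<C$ if and only if $K$ contains a $C$-conjugate of some $L_i$.*

*If $\tilde e(G,H)<\infty$, then every $L_i$ has finite index in $C$.*

A group is *subgroup separable* if each finitely generated subgroup is an intersection of finite-index subgroups. Free groups and surface groups are examples.

**Corollary C.** *Given a one-ended hyperbolic group $G$ and a quasiconvex subgroup $H$, one can decide:*

1. *whether $G$ splits over $H$;*
2. *whether $H$ is associated with a splitting, in each of these cases: (a) $H$ is subgroup separable; (b) $\tilde e(G,H)<\infty$; (c) $H$ is lonely.*

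*When the answer is yes, one can output such a splitting.*

Cases (b) and (c) reprove Theorem 5.6 and the lonely case of Theorem 5.7 of [M]. As far as I know, the other statements are new. Theorem B reduces the problem in (M) to deciding whether some $L_i$ lies in a proper finite-index subgroup of $C$. By Theorem A, this last step is impossible in general.

The proof of Theorem B replaces the shadows, visual-metric estimates and crossing theory of [M] by one subgraph of the Cayley graph. Its only deep input is the cut point theorem, on which [M] also relies. No result of [M] is used.

## 2. Background

We use basic facts about hyperbolic groups [BH] and trees [Se], and Stallings' theorem on ends. In a hyperbolic group, cyclic subgroups and retracts are quasiconvex, and quasiconvexity is preserved by conjugation and commensurability. Actions on trees have no inversions unless we say otherwise. A group with a finite orbit in a tree then fixes a vertex.

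Theorem A uses the following results.

* **Bridson–Wilton** [BW, Theorem A]. No algorithm decides whether a finitely presented group has a proper subgroup of finite index.
* **Higman** [Hi]. There is an infinite finitely presented group $J$ with no proper subgroup of finite index.
* **Rips** [Ri]. From a finite presentation of a group $Q$ one can compute a finite $C'(1/6)$ presentation $\langle\mathcal X,a,b\mid\mathcal R\rangle$, with all relators of length greater than $6$, of a torsion-free group $H$ such that $a\neq1$, the subgroup $N=\langle a,b\rangle$ is normal, and $H/N\cong Q$.
* **Small cancellation.** A group with a finite $C'(1/6)$ presentation is hyperbolic. By Wise [Wi] and Agol [Ag] it is residually finite.
* **Serre's lemma** [Se, I.6.5]. If tree automorphisms $g$, $h$ and $gh$ each fix a vertex, then $g$ and $h$ fix a common vertex.

Theorem B uses the following results.

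* **Standard algorithms** (Papasoglu, Kapovich and others; see [KW, Proposition 2.1]). For a hyperbolic group one can compute a hyperbolicity constant and solve the word problem. For a quasiconvex subgroup one can compute a quasiconvexity constant and a finite presentation, and decide membership and finiteness.
* **Cut point theorem** (Bowditch [Bo], Swarup [Sw]). If $G$ is one-ended and hyperbolic, then $\partial G-\{\xi\}$ is connected for every $\xi\in\partial G$.
* **Dunwoody's tree construction** [DD, §II.1]. A *wall* is a partition of $G$ into two nonempty *sides*. Let $\mathcal W$ be a left-invariant set of walls. Suppose that any two walls have a pair of disjoint sides, and that any two points are separated by only finitely many walls. Then $G$ acts, possibly with inversions, on a tree with edge set $\mathcal W$. There is an equivariant map $\phi$ from $G$ to its vertices under which the two half-trees at each edge pull back to the sides of that wall.

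In a Cayley graph, $d$ is the word metric and $|g|=d(1,g)$. We choose an integer $\delta$ such that geodesic triangles are $\delta$-slim. Geodesic quadrilaterals are then $2\delta$-slim.

Both theorems use this lemma.

**Lemma 1.** *Let $Z$ and $P$ be $q$-quasiconvex subgroups of a hyperbolic group, with $Z$ infinite. If $gZ$ lies in a bounded neighbourhood of $P$, then $d(g,P)\le2\delta+2q$.*

*Proof.* Suppose $gZ$ lies within $R$ of $P$. Take a geodesic of length greater than $2(R+2\delta)$ with ends in $Z$. Its midpoint is within $q$ of some $z\in Z$. Translating by $gz^{-1}$ gives a geodesic $[x,y]$ with ends in $gZ$ and midpoint $w$ within $q$ of $g$.

Choose $x',y'\in P$ within $R$ of $x,y$ respectively. The point $w$ is more than $2\delta$ from $[x,x']$ and from $[y,y']$. So it is within $2\delta$ of $[x',y']$, and hence within $2\delta+q$ of $P$. ∎

## 3. Proof of Theorem A

As in [BW, §9], we feed the Bridson–Wilton theorem into a Rips construction. Given a finitely presented group $Q_0$, put $Q=Q_0*J$. Then $Q$ is infinite, and it has a proper finite-index subgroup if and only if $Q_0$ does.

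Let $H=\langle\mathcal X,a,b\mid\mathcal R\rangle$ and $N=\langle a,b\rangle$ be given by the Rips construction for $Q$. Writing $[s,x]=sxs^{-1}x^{-1}$, define
$$G=\langle\,\mathcal X,a,b,s\mid\mathcal R,\ s^7,\ [s,a]^2,\ [s,b]^2\,\rangle .$$

**Step 1. $G$ is hyperbolic, and $H$ is an infinite, residually finite, quasiconvex subgroup.**

A cyclic permutation of one of the three new relators, or of its inverse, is determined by its first two letters. At least one of these letters is $s^{\pm1}$. So every new piece has length one. All relators have length at least $7$, so the presentation is $C'(1/6)$.

Killing $s$ retracts $G$ onto $H$. Hence $H$ embeds and is quasiconvex. It maps onto $Q$, so it is infinite, and it is residually finite because it is $C'(1/6)$.

**Step 2. If $G$ acts on a tree with no fixed vertex, and $H$ fixes a vertex, then some edge is fixed by $N$ but not by $H$.**

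The fixed set $F$ of $s$ is a nonempty subtree. It is disjoint from the fixed set of $H$, since $G=\langle H,s\rangle$. Let $v$ be the $H$-fixed vertex nearest to $F$, and let $e$ be the first edge of the path from $v$ to $F$. Then $H$ does not fix $e$.

Let $x\in\{a,b\}$. The elements $s$ and $xs^{-1}x^{-1}$ have finite order, and so does their product. By Serre's lemma there is a vertex $y\in F\cap xF$. The path $[v,y]$ begins with $e$ because $y\in F$. It begins with $xe$ because $xv=v$ and $y\in xF$. So $xe=e$.

**Step 3. $G$ is one-ended.**

Otherwise, by Stallings' theorem, $G$ acts on a tree with finite edge stabilisers and no fixed vertex.

Suppose $N$ fixes no vertex. Being finitely generated, it has a unique minimal invariant subtree, with finitely many orbits of edges. This subtree is $H$-invariant because $N$ is normal in $H$. For an edge $e$ in it, $N\cdot\operatorname{Stab}_H(e)$ therefore has finite index in $H$. This is impossible, since $Q$ is infinite.

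So $N$ fixes a vertex. The vertex is unique because $N$ is infinite, and so $H$ fixes it. By Step 2 the infinite group $N$ fixes an edge, a contradiction.

**Step 4. If $Q$ has a proper finite-index subgroup, then $H$ is associated with a splitting.**

Let $K<H$ be the preimage of that subgroup, so that $a,b\in K$. Put
$$A=(K*\langle s\rangle)/\langle\!\langle s^7,\ [s,a]^2,\ [s,b]^2\rangle\!\rangle .$$
Killing $s$ retracts $A$ onto $K$, so $K$ embeds in $A$. Killing $K$ maps $A$ onto $\mathbb Z/7$, so $A\ne K$. Comparing presentations gives $G=A*_KH$, a splitting over $K$.

**Step 5. If $H$ is associated with a splitting, then $Q$ has a proper finite-index subgroup.**

The group $H$ has a finite orbit in the Bass–Serre tree, so it fixes a vertex. Let $P$ be the stabiliser in $G$ of the edge given by Step 2. It is conjugate to a subgroup commensurable with $H$, so it is quasiconvex. For every $h\in H$,
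$$h\langle a\rangle\subset hN=Nh\subset Ph .$$
Lemma 1, with $Z=\langle a\rangle$, bounds $d(h,P)$ independently of $h$. So $H$ meets only finitely many right cosets of $P$, and $H\cap P$ has finite index in $H$. By Step 2, $H\cap P$ contains $N$ and is not all of $H$. Its image in $Q$ is the required subgroup.

The pair $(G,H)$ is computable from $Q_0$, and $H$ is associated with a splitting exactly when $Q_0$ has a proper finite-index subgroup. Theorem A follows from the Bridson–Wilton theorem. ∎

## 4. Proof of Theorem B

From now on $G$ is any one-ended hyperbolic group, and $H$ is an infinite quasiconvex subgroup.

### 4.1. The commensurator

The finiteness of the index in the next lemma is due to Kapovich and Short [KS].

**Lemma 2.** *Let $C$ be the set of $g\in G$ such that $gH$ lies in a bounded neighbourhood of $H$. Then $C=\operatorname{Comm}_G(H)$, the index $[C:H]$ is finite, and generators of $C$ can be computed.*

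*Proof.* The set $C$ contains $\operatorname{Comm}_G(H)$ and is closed under multiplication. Let $q$ be a quasiconvexity constant for $H$. By Lemma 1, $C$ is a union of cosets from the finite set $\mathcal B=\{Hg:|g|\le2\delta+2q\}$.

So every element of $C$ has a positive power in $H$, and $C$ is a group. It contains $H$ with finite index, so it commensurates $H$.

A coset in $\mathcal B$ lies in $C$ exactly when its orbit under right multiplication by $H$ stays in $\mathcal B$. This is a finite check, using the generators of $H$ and the membership test for $H$. ∎

Every subgroup commensurable with $H$ commensurates $H$, and so is a finite-index subgroup of $C$.

Choose a finite symmetric generating set $S$ of $G$, with $1\notin S$, such that $S\cap C$ generates $C$ and every closed path in the Cayley graph $\Gamma$ is a mod $2$ sum of triangles. To obtain $S$, add generators of $C$ to the presentation, and then add all prefixes of relators as generators. Compute integers $\delta$ and $q$ for $\Gamma$, where $q$ is now a quasiconvexity constant for $C$.

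The *height* of a point $x$ is $f(x)=d(x,C)$. Lemma 2 gives:

**(U)** If $K\le C$ has finite index and $gK$ has bounded height, then $g\in C$.

A *coset edge* is an edge of $\Gamma$ whose ends lie in the same left coset of $C$. Each left coset is connected by its coset edges.

### 4.2. A graph with computable components

For $R\geq1$, let $\Delta_R$ be the subgraph of $\Gamma$ with vertex set $G-C$ and two kinds of edges:

* the coset edges outside $C$;
* the edges whose ends both have height at least $R$.

The group $C$ acts on $\Delta_R$.

The next lemma adapts a compactness argument of Bestvina and Mess [BM]. Searching for a finite certificate of this kind goes back to Gerasimov; see [DG].

**Lemma 3.** *One can compute $r\ge1$ such that $\Delta_R$ and $\Delta_r$ have the same components for every $R\ge r$.*

*Proof.* For $p\in G$, call a path starting at $1$ a *$p$-detour* if every end $z$ of every non-coset edge in it satisfies $d(p,z)>|p|+4\delta$. Consider the following decidable condition.

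> $(D_n)$ For every $s\in S$ and every $p$ with $|p|=n+2\delta+1$, there is a $p$-detour from $1$ to $s$ of length at most $n$.

*Some $(D_n)$ holds.* Otherwise there are counterexamples $p_n$ for infinitely many $n$, all with the same $s$. Pass to a subsequence such that $p_n\to\xi\in\partial G$ and, for each $z\in G$, the bounded sequence of integers $d(p_n,z)-|p_n|$ is eventually constant. Call its eventual value $\beta(z)$. Let $\Gamma_\beta$ be the full subgraph of $\Gamma$ on the vertices where $\beta>4\delta$.

Let $\eta\in\partial G-\{\xi\}$, and suppose that vertices $z_i$ tend to $\eta$. For suitable $n_i\to\infty$ we have
$$\beta(z_i)=|z_i|-2(p_{n_i}\cdot z_i)_1 .$$
The Gromov products are bounded because $\xi\ne\eta$. So $\beta(z_i)\to\infty$.

Also, if $x_i,y_i\to\eta$ and $z_i\in[x_i,y_i]$, then $z_i\to\eta$, because $(z_i\cdot x_i)_1\ge(x_i\cdot y_i)_1$. It follows that geodesics between vertices sufficiently near $\eta$ lie in $\Gamma_\beta$. Thus all vertices in some neighbourhood of $\eta$ in $G\cup\partial G$ lie in one component $\kappa(\eta)$ of $\Gamma_\beta$.

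The function $\kappa$ is locally constant on $\partial G-\{\xi\}$. By the cut point theorem it is constant. Each of $C$ and $sC$ has at least two limit points, hence one other than $\xi$. So both cosets meet this component.

Travel from $1$ within $C$, then through this component, then within $sC$ to $s$. This one finite path is a $p_n$-detour of length at most $n$ for all large $n$ in the subsequence, a contradiction.

*The constant $r$.* Search for an $n$ satisfying $(D_n)$, and put $r=n+4\delta+q+2$. Let $R\ge r$, and let $\{x,xs\}$ be a non-coset edge of $\Delta_R$. It suffices to join $x$ to $xs$ in $\Delta_{R+1}$.

Let $c\in C$ be nearest to $x$, and let $p\in[x,c]$ satisfy $d(x,p)=n+2\delta+1$. Then
$$f(p)=f(x)-d(x,p)>2\delta+q .$$
Translate by $x$ the $x^{-1}p$-detour provided by $(D_n)$. This gives a path from $x$ to $xs$ in which each end $z$ of a non-coset edge satisfies $d(x,z)\le n$ and $d(p,z)>d(p,x)+4\delta$.

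Let $c'\in C$ be nearest to such a $z$. The point $p$ is more than $2\delta$ from $[x,z]$ and from $[c,c']$. So it is within $2\delta$ of some $p'\in[z,c']$, and
$$f(z)=d(z,p')+f(p')\ \ge\ d(z,p)+f(p)-4\delta\ >\ d(x,p)+f(p)=f(x)\ \ge\ R .$$
In particular the path never enters $C$, and it lies in $\Delta_{R+1}$. ∎

Fix this $r$ and put $\Delta=\Delta_r$. Let $D$ be the full subgraph of $\Delta$ on the vertices of height at most $4r$. It is finite modulo $C$. The next lemma is a standard parity argument; compare [Ti].

**Lemma 4.** *Each component of $\Delta$ contains exactly one component of $D$.*

*Proof.* Every vertex of height greater than $r$ is joined to height $r$ by a descending path in $\Delta$. So it suffices to prove the following: if vertices $x,y$ of height $r$ are joined through vertices of height at least $r$, then they are joined through vertices of height exactly $r$.

Let $V$ be the set of vertices joined to $x$ through vertices of height $r$. Let $E$ be the set of edges of $\Gamma$ from $V$ to height $r-1$. A triangle containing an edge of $E$ contains exactly two, whether its third vertex has height $r$ or $r-1$. So every closed path crosses $E$ an even number of times.

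The vertices of height less than $r$ span a connected subgraph of $\Gamma$, because $C$ does. Close up the given path by stepping down from $y$, travelling in that subgraph, and stepping up to $x$. The step up lies in $E$, so the step down does too. Hence $y\in V$. ∎

### 4.3. Splittings as partitions

Call a partition $\mathcal P$ of $G-C$ *admissible* if $C$ permutes its parts and each part is a union of components of $\Delta$. Each part is then a union of left cosets of $C$.

For a coset $u=gC$, let $\mathcal P_u=g\mathcal P$. This is a partition of $G-u$. For a coset $v\ne u$, let $\mathcal P_u(v)$ be the part containing $v$. The definition of $\Delta$ gives:

**(E)** If an edge of $\Gamma$ has exactly one end in a given part of $\mathcal P_u$, then both its ends are within $r$ of $u$.

Call an admissible partition *nested* if
$$\mathcal P_u(v)\cup\mathcal P_v(u)=G\qquad\text{for all distinct }u,v\in G/C .$$

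**Lemma 5.** *Let $K\le C$ have finite index. Then $G$ splits over $K$ if and only if $K$ is the stabiliser in $C$ of a part of a nested partition with at least two parts.*

*Proof.* ($\Rightarrow$) Let $T$ be the Bass–Serre tree, and let $e$ be an edge with stabiliser $K$. Let $Y$ be the union of the finitely many closed edges $ce$ with $c\in C$.

A finite-index subgroup $K_0$ of $C$ fixes $Y$ pointwise, and hence fixes its convex hull. If $ge$ lies in the hull, then $g^{-1}K_0\subset Kg^{-1}$, so $g\in C$ by (U). Thus $Y$ is a finite subtree. Each edge of $T$ lies in exactly one of the subtrees $Y_{gC}=gY$. (These are the cylinders of Guirardel and Levitt [GL].)

Delete the open edges of $Y$ from $T$. This leaves one component for each vertex of $Y$. For $x\notin C$, the subtree $xY$ lies in one of these components. Let $\mathcal P$ be the partition of $G-C$ according to which one. It is $C$-invariant, and its parts are unions of left cosets. The translate $\mathcal P_u$ has the same description with $Y_u$ deleted instead.

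*$\mathcal P$ is admissible.* Let $\Sigma$ be a finite subtree containing $Y$ and every $sY$ with $s\in S$. If $x$ and $xs$ lie in different parts, then $x\Sigma$ contains an edge of $Y$. So $\Sigma$ contains an edge of $x^{-1}Y$. This leaves finitely many possibilities for $x^{-1}C$, and so bounds $f(x)=d(1,x^{-1}C)$. For large $R$, therefore, no edge of $\Delta_R$ joins different parts. Now apply Lemma 3.

*$\mathcal P$ is nested.* Suppose $x\notin\mathcal P_u(v)$. If $x\in u$, then $x\in\mathcal P_v(u)$. Otherwise, after deleting the edges of $Y_u$, the subtree $xY$ lies in a component $B$ disjoint from $Y_v$. The set $B\cup Y_u$ is connected and contains no edge of $Y_v$. So again $x\in\mathcal P_v(u)$.

*The stabiliser.* The tree $T$ has no leaves, since otherwise it would be a star and $G$ would fix a vertex. So each leaf of $Y$ lies in some other $Y_u$, and gives a nonempty part. Hence there are at least two parts. As $C$ is transitive on the edges of $Y$, one end of $e$ is a leaf of $Y$. The stabiliser in $C$ of that leaf, and so of its part, is $K$.

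($\Leftarrow$) Let $X$ be the given part, and let $e$ be the wall $\{X,G-X\}$. Let $\partial X$ be the set of ends of edges of $\Gamma$ that cross $e$. It is nonempty. By (E) it has bounded height, so it consists of finitely many $K$-orbits. Hence each edge of $\Gamma$ crosses only finitely many translates of $e$, and any two points are separated by only finitely many.

Any two translates of $e$ have a pair of disjoint sides. This is clear for walls given by parts of the same $\mathcal P_u$. Suppose they are given by parts of $\mathcal P_u$ and $\mathcal P_v$, with $u\ne v$. The first has a side missing $\mathcal P_u(v)$, and the second has a side missing $\mathcal P_v(u)$. These sides are disjoint because $\mathcal P$ is nested.

Dunwoody's construction now gives a tree $T$ with edge set $Ge$, and a map $\phi$.

Suppose $ge=e$, and pick $x\in\partial X$. Then $gKx\subset\partial X$, so $g\in C$ by (U). Such a $g$ cannot swap the sides, because $C\subset G-X$. So there are no inversions, and the stabiliser of $e$ is $K$.

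Finally, suppose that $G$ fixes a vertex $t$. Let $Z$ be the side of $e$ whose half-tree misses $t$. For $g\in Z$, the edge $e$ separates $t$ from $g\phi(1)$, so $g^{-1}e$ lies on the finite path $[t,\phi(1)]$. Hence $Z$ lies in finitely many cosets $Kg$, and has bounded height. But $Z$ contains a part of $\mathcal P$, and so a left coset other than $C$. This contradicts (U). ∎

Nestedness is a finite condition. Write $x\sim y$ if $x$ and $y$ lie in the same part of $\mathcal P$.

**Lemma 6.** *An admissible partition is nested if and only if, for all $g,h$ of length at most $2r$ with $C$, $gC$, $hC$ distinct,*
$$g^{-1}\sim g^{-1}h\qquad\text{or}\qquad h^{-1}\sim h^{-1}g.\tag{$*$}$$

*Proof.* Condition $(*)$ says that $1\in\mathcal P_{gC}(hC)\cup\mathcal P_{hC}(gC)$, so it is necessary.

Conversely, suppose that $W=G-(\mathcal P_u(v)\cup\mathcal P_v(u))$ is nonempty. Note that $W$ misses $u\cup v$. Choose $x\in W$ with a neighbour outside $W$, say in $\mathcal P_u(v)$. By (E), $d(x,u)\le r$.

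A shortest path from $x$ to $u$ starts outside $\mathcal P_v(u)$ and ends inside it. By (E) again, $d(x,v)\le2r$. So $x^{-1}u=gC$ and $x^{-1}v=hC$ for some $g,h$ of length at most $2r$. The cosets $C$, $gC$, $hC$ are distinct, and $(*)$ fails. ∎

### 4.4. The algorithm

Let $\sigma$ range over the finitely many ways of choosing one alternative in each instance of $(*)$. For each chosen alternative $x\sim y$, add to $\Delta$ the edges $\{cx,cy\}$ for all $c\in C$. Let $\mathcal P^\sigma$ be the partition of $G-C$ into components of the resulting graph. By Lemma 6:

> *The nested partitions are exactly the $C$-invariant coarsenings of the partitions $\mathcal P^\sigma$.*

**Orbits and stabilisers.** We read these off a finite labelled graph, an idea also used in [M, §4]. The new edges have ends of height at most $4r$, so they can be added to $D$. Call the result $D^\sigma$. By Lemma 4, its components correspond equivariantly to the parts of $\mathcal P^\sigma$.

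The group $C$ acts freely on the vertices of $D^\sigma$, and preserves the label $x^{-1}y$ of each oriented edge $(x,y)$. The labelled quotient graph $C\backslash D^\sigma$ is finite, and the membership test for $C$ lets us construct it. Its components correspond to the $C$-orbits of parts.

By path lifting, the stabiliser of the part containing a vertex $x$ of $D^\sigma$ is
$$\{\,xwx^{-1}: w\text{ is the label of a closed path at }Cx\,\}.$$
A spanning tree gives finitely many generators for this group. Let $L_1,\dots,L_m$ be these stabilisers, one for each orbit of parts of each $\mathcal P^\sigma$.

**Splitting over $C$.** By Lemma 5, $G$ splits over $C$ exactly when some nested partition with at least two parts has a $C$-invariant part. This happens exactly when some $\mathcal P^\sigma$ has at least two orbits of parts, which we can check. This proves (1).

**Splitting over a proper finite-index subgroup $K<C$.** Suppose $G$ splits over $K$. By Lemma 5, $K$ is the stabiliser of a part $X$ of an invariant coarsening of some $\mathcal P^\sigma$. Then $K$ contains the stabiliser of any part of $\mathcal P^\sigma$ inside $X$. That stabiliser is a $C$-conjugate of some $L_i$.

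Conversely, suppose $K$ contains the stabiliser of a part $U$ of $\mathcal P^\sigma$. Then the sets $cKU$, for $cK\in C/K$, are pairwise disjoint. Together with the parts outside the orbit of $U$, they form a nested partition with at least $[C:K]\ge2$ parts. The part $KU$ has stabiliser $K$, so $G$ splits over $K$ by Lemma 5. This proves (2).

**Finitely many filtered ends.** In the formulation of Kropholler and Roller [KR], $\tilde e(G,H)$ is the $\mathbb F_2$-dimension of the space of subsets of $G$ whose edge boundary has bounded height, modulo the subsets of bounded height.

The components of $\Delta$ are disjoint, and their edge boundaries have bounded height. Each has unbounded height by (U). So they are linearly independent in this space. If $\tilde e(G,H)<\infty$, then each $\mathcal P^\sigma$ has finitely many parts, and each $L_i$ has finite index in $C$. ∎

## 5. Proof of Corollary C

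If $H$ is finite, all the answers are no, because $G$ is one-ended. Otherwise apply Theorem B.

**Part (1).** If $H=C$, Theorem B gives the answer. If not, $G$ splits over $H$ exactly when some $L_i$ fixes a point of the finite set $C/H$. This is a finite check.

**Part (2).** Case (c) follows from (1).

In cases (a) and (b), every $L_i\ne C$ lies in a proper finite-index subgroup of $C$. In case (b) this is immediate. In case (a), $L_i\cap H$ is finitely generated, so it is closed in the profinite topology of $H$, and hence of $C$. The group $L_i$ is a finite union of its cosets, so it is closed too.

If $G$ splits over $C$, answer yes. Otherwise run two searches in parallel for each $i$:

* search for expressions of the generators of $C$ as words in those of $L_i$;
* search for a finite quotient of $C$ onto which $L_i$ does not surject.

Exactly one of them halts. By Theorem B, $H$ is associated with a splitting if and only if the second halts for some $i$. In that case $G$ splits over the preimage of the image of $L_i$, and generators of this preimage can be computed.

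**Producing the splitting.** Suppose we have found that $G$ splits over the quasiconvex subgroup $K=\langle k_1,\dots,k_l\rangle$. Since $G$ is finitely presented and $K$ is finitely generated, the vertex groups are finitely generated, and $G$ has a finite presentation of one of the forms
$$\langle S_1,S_2\mid\mathcal R_1,\mathcal R_2,\ u_i=v_i\rangle,\qquad\langle S_1,t\mid\mathcal R_1,\ tu_it^{-1}=v_i\rangle .$$
Here $\mathcal R_j$ consists of words in $S_j$, and $u_i$ is a word in $S_1$ representing $k_i$. In the first form, $v_i$ is a word in $S_2$ and neither $S_j$ is contained in $K$. In the second, $v_i$ is a word in $S_1$.

Conversely, any such presentation exhibits a splitting over $K$ whose vertex groups are the subgroups $\langle S_j\rangle\le G$. Indeed, adding all the relations of those subgroups does not change $G$. The conditions on the presentation are decidable, so we find one by enumerating Tietze transformations. ∎
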